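\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lead}{in}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\op}{\mathrm{op}}

\title[Small Hopf actions and the Auslander theorem]
{Small Hopf Actions, Maximal Orders and the Noncommutative Auslander Theorem}
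\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra, not necessarily semisimple, acting on a
connected graded Auslander-regular Cohen--Macaulay algebra $S$ over any field.
We define small actions by a condition on Hilbert series which involves only the
graded $H$-module underlying $S$.
We prove that an action is small if and only if $S\#H$ is a prime maximal order,
and that the noncommutative Auslander theorem holds for every small action.
When the graded primes of codimension one in $S$ are completely prime, smallness is
also necessary for the Auslander theorem.
As applications, we treat modular group actions and actions of Taft algebras on
quantum matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A finite group $G$ of linear automorphisms of a polynomial ring $S$ is called small
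if it contains no pseudo-reflections. Auslander's theorem \cite{Aus} says that in this
case $S\#G\cong\End_{S^G}(S)$. The theorem is useful because its hypothesis concerns
only a representation of $G$, while its conclusion describes a ring.

For a finite-dimensional Hopf algebra $H$ acting on an algebra $S$, one asks whether
the \emph{Auslander map}
\[
  \psi\colon S\#H\to\End_{S^H}(S),\qquad
  s\#h\mapsto\bigl(x\mapsto s(h\rightharpoonup x)\bigr),
\]
is bijective. Let $t$ be a nonzero left integral of $H$, and let $T$ be the ideal of
$S\#H$ generated by $t$. Suppose that $S$ is noetherian and Cohen--Macaulay of GK
dimension $d\geq2$. For semisimple $H$, Bao, He and Zhang \cite{BHZ19} reduced the
question to the inequality
\begin{equation}\label{eq:pert}
  \GKdim(S\#H/T)\leq d-2.
\end{equation}
Chen, Li and Wu \cite[Thm.~1.4]{CLW} used their quotient Morita theory to show that
\eqref{eq:pert} remains sufficient for arbitrary $H$, provided that $S$ is a domain
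and a faithful $H$-module.

Condition \eqref{eq:pert} is a statement about an ideal of the smash product.
It has been verified for a number of families of actions
\cite{BHZ18,CKWZ,GKMW,Zhu}; in the non-semisimple examples of \cite{CLW} this is done
by exhibiting elements of $T$. The purpose of this paper is to find the condition on
representations which takes the place of the absence of pseudo-reflections, for all
$H$ and in all characteristics.

We first show that nothing is lost in passing from $\psi$ to $T$.

\begin{theorem}[Theorem~\ref{thm:grade}]\label{main-grade}
Let $S$ be any $H$-module algebra and $B=S\#H$. Then $\psi$ is bijective if and only
if the right $B$-module $B/T$ satisfies $\Hom_B(B/T,B)=0=\Ext^1_B(B/T,B)$.
\end{theorem}

In particular, the sufficient condition of \cite{CLW} is also necessary, and neither
faithfulness nor the absence of zero-divisors is needed for it.

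Now let $S$ be connected graded, noetherian, Auslander regular and Cohen--Macaulay of
GK dimension $d\geq2$, and let $H$ preserve degrees. Write $h_W(z)$ for the Hilbert
series of a graded vector space $W$. If $S$ were a graded free $H$-module, then
$\Hom_H(V,S)$ would have Hilbert series $\frac{\dim V}{\dim H}h_S(z)$. We call the
action \emph{small} if this is true to second order at $z=1$, that is, if
\begin{equation}\label{eq:small}
  \lim_{z\to1^-}(1-z)^{d-1}
  \Bigl(h_{\Hom_H(V,S)}(z)-\frac{\dim V}{\dim H}\,h_S(z)\Bigr)=0
\end{equation}
for every finite-dimensional $H$-module $V$. The multiplication of $S$ does not enter
this definition. For a linear group in characteristic zero, Molien's formula turns
\eqref{eq:small} into the classical condition. Our main result identifies the
ring-theoretic meaning of smallness.

\begin{theorem}[Theorem~\ref{thm:main}]\label{main-order}
The action of $H$ on $S$ is small if and only if $S\#H$ is a prime maximal order.
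In this case the Auslander map is bijective.
\end{theorem}

For a large class of algebras this gives a complete answer to the Auslander problem.

\begin{theorem}[Theorem~\ref{thm:converse}]\label{main-converse}
Suppose that $S/\fq$ is a domain for every graded prime ideal $\fq$ with
$\GKdim S/\fq=d-1$. Then the Auslander map is bijective if and only if the action is
small.
\end{theorem}

The hypothesis holds for commutative polynomial rings in any characteristic, for
enveloping algebras of finite-dimensional positively graded Lie algebras in
characteristic zero \cite{Dix}, and for generic quantum affine spaces and quantum
matrices \cite{GL}. It usually fails at roots of unity. We have not been able to
decide whether it can be removed from Theorem~\ref{main-converse}.
Theorem~\ref{main-order} does not require it.

As an application, a finite group is small exactly when no nontrivial element of order
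prime to the characteristic is a reflection in the sense of its Brauer trace series,
and the non-projective part of $S$ is of codimension greater than one
(Corollary~\ref{cor:group}). We also show that the Auslander theorem holds for the Taft
algebra acting on quantum $2\times r$ matrices at an odd root of unity if and only if
$r\geq2$ (Example~\ref{ex:taft}). No element of $T$ has to be found in either case.

We comment on earlier work. For $H=k$, Theorem~\ref{main-order} is Stafford's theorem
that $S$ is a maximal order \cite{Sta}. Martin \cite{Mar} gave criteria, in terms of
prime ideals, for a skew group ring to be a maximal order. The idea that the second
Laurent coefficient of a Hilbert series measures ramification is classical; see
\cite{BC} for modular invariants. Kirkman, Kuzmanovich and Zhang \cite{KKZ} introduced
quasi-reflections by means of trace series, and Crawford \cite{Cra} proved the
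Auslander theorem for groups without quasi-reflections in dimension two. Pertinency
and prime smash products are also the subject of the recent preprint \cite{LZ}; we
claim no priority for the implication from smallness to \eqref{eq:pert} when $H$ is
semisimple. Theorem~\ref{main-grade} is modelled on the result of Buchweitz
\cite[Prop.~2.9]{Buc} for idempotents, and Lemma~\ref{lem:density} on Jacobson's
density theorem.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the proof of
Theorem~\ref{main-grade} and the facts we need on graded modules.
In Section~\ref{sec:balanced} we show that smallness is inherited by all finitely
generated modules and deduce the Auslander theorem.
Theorems~\ref{main-order} and~\ref{main-converse} are proved in
Section~\ref{sec:orders}. Section~\ref{sec:appl} contains the applications.

\section{The Auslander map, graded modules over smash products}\label{sec:prelim}

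Throughout, $k$ is a field, $H$ is a Hopf algebra of finite dimension $n$, and $S$ is
a left $H$-module algebra. We put $R=S^H$, $B=S\#H$ and $T=BtB$. Modules are left
modules unless stated otherwise. The algebra $H$ is Frobenius, its antipode is
bijective, and $B$ is free on both sides over $H$ and over $S$.

\subsection{The Morita context of an action}

The algebra $S$ is a $B$-$R$-bimodule, and $s\mapsto st$ is an isomorphism $S\cong Bt$
of left $B$-modules. The elements of $R$ commute with $H$ in $B$, so $N=tB$ is an
$R$-$B$-bimodule.

\begin{lemma}\label{lem:dual}
We have $Bt\cap N=Rt$. The map $S\to\Hom_B(N,B)$, $s\mapsto(x\mapsto sx)$, is an
isomorphism of $B$-$R$-bimodules.
\end{lemma}

\begin{proof}
The left integrals of $H$ form the line $kt$, and $B$ is a free left $H$-module. So
$N$ is the space of invariants of $B$ under left multiplication by $H$. An element
$st$ is invariant if and only if $s\in R$, which gives the first assertion.

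Evaluation at $t$ identifies $\Hom_B(tB,B)$ with the left annihilator of the right
annihilator of $t$ in $B$. In the Frobenius algebra $H$ this double annihilator is
$Ht$. Since $B$ is free over $H$ on both sides, in $B$ it is $Bt=St$. So the map is
bijective. It is clearly right $R$-linear. It is left $B$-linear because
$hsx=(h\rightharpoonup s)x$ for $h\in H$ and $x\in N$.
\end{proof}

\begin{theorem}\label{thm:grade}
Regard $B/T$ as a right $B$-module. Then $\ker\psi\cong\Hom_B(B/T,B)$. If this space
is zero, then $\coker\psi\cong\Ext^1_B(B/T,B)$.
\end{theorem}

\begin{proof}
Let $\zeta\colon S\otimes_RN\to B$ be the multiplication map. Its image is $T$.
By Lemma~\ref{lem:dual} and adjunction,
\[
  \End_R(S)\cong\Hom_R\bigl(S,\Hom_B(N,B)\bigr)\cong\Hom_B(S\otimes_RN,B),
\]
and $\psi$ becomes $\Hom_B(\zeta,B)$. Hence $\ker\psi=\{b\in B\mid bT=0\}$, which is
$\Hom_B(B/T,B)$.

We claim that $(\ker\zeta)T=0$. Let $w=\sum s_i\otimes x_i\in\ker\zeta$ and $s\in S$.
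By Lemma~\ref{lem:dual}, $x_ist=r_it$ with $r_i\in R$. Then
$(\sum s_ir_i)t=\zeta(w)st=0$, so $\sum s_ir_i=0$ and $wst=\sum s_ir_i\otimes t=0$.
Since $T=StB$, the claim follows.

If $\Hom_B(B/T,B)=0$, the claim gives $\Hom_B(\ker\zeta,B)=0$. Thus
$\End_R(S)\cong\Hom_B(T,B)$, and the cokernel of $B\to\Hom_B(T,B)$ is
$\Ext^1_B(B/T,B)$.
\end{proof}

\subsection{Dimension and multiplicity}

For a module $M$ over a ring $A$, let $j(M)=\inf\{i\mid\Ext^i_A(M,A)\neq0\}$.
The following is assumed in the rest of the paper.

\begin{hypothesis}\label{hyp}
The algebra $S$ is connected graded, noetherian and Auslander regular, with
$\GKdim S=d\geq2$. It is Cohen--Macaulay: $j(M)+\GKdim M=d$ for every nonzero finitely
generated left or right $S$-module $M$. The action of $H$ preserves degrees.
\end{hypothesis}

For graded modules, $\Hom$ and $\Ext$ denote the graded vector spaces formed by maps
of all degrees. We use the following standard facts.

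The algebra $S$ is a domain \cite{Lev}. If $M$ is a finitely generated graded
$S$-module, then $h_M/h_S\in\mathbb Z[z^{\pm1}]$, the series $h_M$ converges for
$0<z<1$, and $\GKdim M$ is the order of its pole at $z=1$ \cite{ATV,SZ}.
For $m\geq\GKdim M$ put
\[
  e_m(M)=\lim_{z\to1^-}(1-z)^mh_M(z).
\]
This number is a nonnegative integer multiple of $e_d(S)$. It is additive on exact
sequences, and it is nonzero exactly when $m=\GKdim M$.

The extension $S\subseteq B$ is Frobenius, possibly of the second kind \cite{FMS}, so
$B\cong\Hom_S(B,S)$ as graded left $B$-modules. For a finitely generated graded
$B$-module $Y$ we get $\Ext^i_B(Y,B)\cong\Ext^i_S(Y,S)$ as graded vector spaces.
By Hypothesis~\ref{hyp},
\begin{equation}\label{eq:CM}
  j(Y)=d-\GKdim Y\quad(Y\neq0),\qquad \GKdim\Ext^i_S(Y,S)\leq d-i.
\end{equation}
The same holds on the right. Indeed, $S^{\op}$ is an $H^{\mathrm{cop}}$-module algebra
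with the same underlying $H$-module as $S$, and the antipode induces an isomorphism
\begin{equation}\label{eq:op}
  S^{\op}\#H^{\mathrm{cop}}\cong B^{\op}.
\end{equation}
Theorem~\ref{thm:grade} and \eqref{eq:CM} show that $\psi$ is bijective if and only if
\eqref{eq:pert} holds.

For $0\neq s\in S$ the modules $B/Bs$ and $B/sB$ have rank zero over $S$. So
$S\setminus\{0\}$ is an Ore set of regular elements of $B$. The localization $Q$ is
finite-dimensional over the quotient division ring $Q(S)$, and is therefore the
artinian classical quotient ring of $B$. Let $Q_{\mathrm{gr}}\subseteq Q$ be the
localization at the nonzero homogeneous elements of $S$.

\begin{definition}\label{def:critical}
Let $X$ be a nonzero finitely generated graded $B$-module and $m=\GKdim X$. We call
$X$ \emph{critical} if every nonzero graded submodule $X'$ has $e_m(X')=e_m(X)$ and
has the same annihilator as $X$.
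\end{definition}

The annihilator of a critical module is a graded prime ideal. Every nonzero finitely
generated graded module has a critical submodule: among the nonzero graded submodules,
minimize first the dimension and then the multiplicity, and inside such a submodule
maximize the annihilator. Hence every finitely generated graded module has a finite
filtration with critical factors.

If $C$ is a prime noetherian ring with quotient ring $Q(C)$, let $\rk_CM$ be the
length of $Q(C)\otimes_CM$ divided by the length of $Q(C)$. If $B$ is prime, then
$\rk_BM$ is the rank of $M$ over $S$ divided by $n$.

\begin{lemma}\label{lem:hull}
Let $C$ be a graded prime factor ring of $B$, let $m=\GKdim C$, and let $M$ be a
finitely generated graded $C$-module. There is an exact sequence of graded modules
\[
  0\to F\to\bigoplus_{i=1}^sM(a_i)\to Y\to0
\]
with $s\geq1$, with $F$ free over $C$ of rank $s\cdot\rk_CM$, and with $\GKdim Y<m$.
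In particular, $e_m(M)=\rk_CM\cdot e_m(C)$.
\end{lemma}

\begin{proof}
By the graded Goldie theorem \cite{GS}, inverting the regular homogeneous elements of
$C$ gives a graded simple, graded artinian ring $C'$. It has a unique graded simple
module $L$ up to shift. Write $C'\cong\bigoplus_{i=1}^sL(a_i)$. Since $C'\otimes_CM$
is a sum of shifts of $L$, the module $\bigoplus_i(C'\otimes_CM)(a_i)$ is graded free.
After clearing denominators, a homogeneous basis lifts to $\bigoplus_iM(a_i)$ and
generates a free submodule $F$. The quotient $Y$ is a quotient of a finite sum of
shifts of modules $C/Cc$ with $c$ regular and homogeneous. As
$h_{C/Cc}=(1-z^{\deg c})h_C$, we have $\GKdim Y<m$. Comparing ranks and multiplicities
gives the remaining assertions.
\end{proof}

Applied to $M=C/I$, the lemma shows that a proper graded factor ring of $C$ has GK
dimension less than $m$.

\section{Balanced modules and small actions}\label{sec:balanced}

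All graded vector spaces below are locally finite and bounded below, and their Hilbert
series converge for $0<z<1$. We call a function $f$ on this interval \emph{negligible}
if $(1-z)^{d-1}f(z)\to0$ as $z\to1^-$. A graded vector space is negligible if its
Hilbert series is. A finitely generated graded $B$-module is negligible if and only if
its GK dimension is at most $d-2$.

\subsection{Balanced modules}

The letter $V$ always denotes a finite-dimensional $H$-module, placed in degree zero.
For a graded $H$-module $M$ put
\[
  \Delta_V(M)=h_{\Hom_H(V,M)}-\frac{\dim V}{n}\,h_M .
\]

\begin{definition}\label{def:balanced}
The module $M$ is \emph{balanced} if $\Delta_V(M)$ is negligible for every $V$.
The action of $H$ on $S$ is \emph{small} if $S$ is balanced.
\end{definition}

Since $H$ is Frobenius, $\Delta_V(M)=0$ whenever $M$ is graded free over $H$. Thus
finitely generated graded free $B$-modules are balanced. So are negligible modules.

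\begin{lemma}\label{lem:balanced}
Let $M$ be a graded $H$-module.
\begin{enumerate}
\item If $M$ is balanced, then $\Ext^i_H(V,M)$ is negligible for all $V$ and $i\geq1$.
\item If $\limsup_{z\to1^-}(1-z)^{d-1}\Delta_V(M)\leq0$ for all $V$, then $M$ is
balanced.
\item Let $M'\subseteq M$ be a balanced graded submodule. Then $M$ is balanced if and
only if $M/M'$ is balanced.
\item If $M$ is balanced, then so is $M\otimes W$ for every finite-dimensional graded
$H$-module $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to V'\to H^{\oplus r}\to V\to0$ and apply $\Hom_H(-,M)$.
This gives
\begin{equation}\label{eq:ext1}
  \Delta_V(M)+\Delta_{V'}(M)=h_{\Ext^1_H(V,M)}\geq0 .
\end{equation}
Assertion (1) follows for $i=1$, and then for all $i$ by dimension shifting.
In the situation of (2), the inequality \eqref{eq:ext1} and the upper bound for $V'$
give $\liminf(1-z)^{d-1}\Delta_V(M)\geq0$.

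(3) The difference $\Delta_V(M')+\Delta_V(M/M')-\Delta_V(M)$ is the Hilbert series of
a subspace of $\Ext^1_H(V,M')$. It is negligible by (1).

(4) We may assume that $W$ lies in one degree. Then
$\Hom_H(V,M\otimes W)\cong\Hom_H(V\otimes W',M)$, where $W'$ is the appropriate dual
of $W$.
\end{proof}

\subsection{The Auslander theorem for small actions}

For a finite-dimensional graded $H$-module $W$, we identify $B\otimes_HW$ with
$S\otimes W$, on which $H$ acts diagonally. Then
\begin{equation}\label{eq:shapiro}
  \Ext^i_B(S\otimes W,M)\cong\Ext^i_H(W,M)\qquad(i\geq0).
\end{equation}
The global dimension of $B$ is infinite when $H$ is not semisimple. The next lemma
serves as a substitute for finite projective resolutions.

\begin{lemma}\label{lem:resolution}
Let $g$ be the global dimension of $S$. Every finitely generated graded $B$-module $M$
fits into an exact sequence
\[
  0\to K\to F_{g-1}\to\dotsb\to F_0\to M\to0,
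\]
where the $F_i$ are finitely generated graded free $B$-modules and $K$ has a finite
filtration with factors of the form $S\otimes W$.
\end{lemma}

\begin{proof}
Truncate a free resolution. The module $K$ is projective, hence graded free, over $S$.
Its lowest nonzero component $W$ is an $H$-module, and a basis of $W$ is part of an
$S$-basis of $K$. So $S\otimes W\to K$ is an injective $B$-linear map whose cokernel
is free over $S$ of smaller rank. Induction on the rank finishes the proof.
\end{proof}

\begin{proposition}\label{prop:auslander}
Suppose that the action is small. Then the following hold.
\begin{enumerate}
\item Every finitely generated graded $B$-module is balanced.
\item $\GKdim B/T\leq d-2$, and the Auslander map is bijective.
\item The ring $B$ is prime.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The modules $S\otimes W$ are balanced by Lemma~\ref{lem:balanced}(4). Now apply
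Lemma~\ref{lem:balanced}(3) repeatedly to the sequence in Lemma~\ref{lem:resolution}.

(2) Let $M=B/T$, so that $tM=0$. Applying $\Hom_H(-,M)$ to
$0\to kt\to H\to H/kt\to0$ embeds $M^H=M^H/tM$ into $\Ext^1_H(H/kt,M)$. By (1) and
Lemma~\ref{lem:balanced}(1), $M^H$ is negligible. So is
$\Delta_k(M)=h_{M^H}-h_M/n$. Hence $M$ is negligible, and \eqref{eq:pert} holds.

(3) It suffices to consider graded ideals $I$ and $J$ with $IJ=0$ and $J\neq0$. The
$B$-module $S$ is faithful by (2), so $L=J\rightharpoonup S$ is a nonzero graded
submodule. It is a left ideal of the domain $S$, and so it is not negligible. As $L$
is balanced, there is a nonzero $r\in L^H\subseteq R$. Then
$(I\rightharpoonup S)r=I\rightharpoonup(Sr)=0$. Thus $I\rightharpoonup S=0$ and $I=0$.
\end{proof}

\begin{remark}\label{rem:trace}
The proof of (2) also shows that $R/(t\rightharpoonup S)$ is negligible. So for a
small action both trace ideals of the Morita context have negligible quotients. These
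are the ideals which determine the equivalence of quotient categories in
\cite[Prop.~5.1]{CLW}.
\end{remark}

\section{Small actions and maximal orders}\label{sec:orders}

Recall that a prime noetherian ring $B$ with quotient ring $Q$ is a \emph{maximal
order} if, for every nonzero ideal $I$,
\[
  \{q\in Q\mid qI\subseteq I\}=B=\{q\in Q\mid Iq\subseteq I\}.
\]

\subsection{The smash product of a small action}

We begin with a Riemann--Roch formula in codimension one.

\begin{lemma}\label{lem:RR}
Suppose that the action is small. Let $M$ and $X$ be finitely generated graded
$B$-modules.
\begin{enumerate}
\item $\Ext^i_B(M,X)$ is negligible for every $i\geq2$.
\item If $\GKdim X\leq d-1$, then
\[
  c(M):=h_{\Hom_B(M,X)}-h_{\Ext^1_B(M,X)}-(\rk_BM)\,h_X
\]
is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:auslander}, $B$ is prime and $X$ is balanced.

(1) For $i>g$, Lemma~\ref{lem:resolution} gives
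$\Ext^i_B(M,X)\cong\Ext^{i-g}_B(K,X)$. This is negligible by \eqref{eq:shapiro} and
Lemma~\ref{lem:balanced}(1). We proceed by descending induction on $i$, for all $X$ at
once. Choose an exact sequence $0\to X'\to F\to X\to0$ with $F$ finitely generated
and free. In the exact sequence
\[
  \Ext^i_B(M,F)\to\Ext^i_B(M,X)\to\Ext^{i+1}_B(M,X')
\]
the first term is negligible for $i\geq2$ by \eqref{eq:CM}, and the last term by
induction.

(2) By (1), $c$ is additive on short exact sequences, up to negligible functions.
Since $B=S\otimes H$, Lemma~\ref{lem:resolution} reduces the assertion to the case
$M=S\otimes W$ with $W$ in a single degree. The function $(z^a-1)h_X$ is negligible
for every $a$, so we may take this degree to be zero. Then
$c(M)=\Delta_W(X)-h_{\Ext^1_H(W,X)}$, which is negligible.
\end{proof}

\begin{proposition}\label{prop:maximal}
If the action is small, then $B$ is a prime maximal order.
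\end{proposition}

\begin{proof}
The ring $B$ is prime by Proposition~\ref{prop:auslander}. The action of
$H^{\mathrm{cop}}$ on $S^{\op}$ is also small. By \eqref{eq:op}, it therefore suffices
to show that $qI\subseteq I$ implies $q\in B$, for every nonzero ideal $I$ and every
$q\in Q$.

\emph{Step 1: the graded case.}
Suppose that $I$ is graded, and let $O=\{q\in Q_{\mathrm{gr}}\mid qI\subseteq I\}$.
This is a graded ring containing $B$. Since $Q$ is simple artinian, $QI=Q$. So $I$
meets $S\setminus\{0\}$, and it contains a nonzero homogeneous element $c\in S$.
Up to shift, the left $B$-module $O$ is isomorphic to $Oc\subseteq B$. Thus $O$ is
finitely generated of rank one. Moreover, for every finitely generated graded module
$L$, the space $\Ext^1_B(O,L)$ is a shift of $\Ext^2_B(B/Oc,L)$, and is negligible by
Lemma~\ref{lem:RR}(1).

Let $J=\{b\in B\mid Ob\subseteq B\}$. This is a graded ideal of $B$ containing $I$,
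and $OJ=J$. Put $X=B/J$, so that $\GKdim X\leq d-1$. Every left $B$-linear map
$O\to B$ is right multiplication by an element of $J$, and so has its image in $J$.
Hence the first map in the exact sequence
\[
  \Hom_B(O,B)\to\Hom_B(O,X)\to\Ext^1_B(O,J)
\]
is zero, and $\Hom_B(O,X)$ is negligible. Lemma~\ref{lem:RR}(2), with $M=O$, now shows
that $X$ is negligible.

By \eqref{eq:CM}, the right module $B/J$ has $\Ext^1_B(B/J,B)=0$. So for $q\in O$,
the right $B$-linear map $J\to B$ given by left multiplication by $q$ extends to $B$.
That is, $(q-b)J=0$ for some $b\in B$. Since $c\in J$, we get $q=b$. Therefore $O=B$.

\emph{Step 2: the general case.}
For $0\neq b\in B$ let $\lead(b)$ be the nonzero component of highest degree. We have
$\lead(sb)=\lead(s)\lead(b)$ for $0\neq s\in S$, because $B$ is free over the domain
$S$. Hence
\[
  \lead(s^{-1}b)=\lead(s)^{-1}\lead(b)\in Q_{\mathrm{gr}},\qquad
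  \deg(s^{-1}b)=\deg b-\deg s
\]
are well defined on $Q\setminus\{0\}$. For nonzero $q\in Q$ and $b\in B$, the product
$\lead(q)\lead(b)$ is either zero or $\lead(qb)$.

Let $\lead(I)$ be the nonzero graded ideal spanned by the leading terms of the
elements of $I$. If $q\neq0$ and $qI\subseteq I$, then
$\lead(q)\lead(I)\subseteq\lead(I)$. So $\lead(q)\in B$ by Step~1, and in particular
$\deg q\geq0$. The element $q'=q-\lead(q)$ again satisfies $q'I\subseteq I$, and it is
zero or of smaller degree. After finitely many steps we obtain $q\in B$.
\end{proof}

\subsection{A criterion for smallness}

To go in the other direction we have to estimate $\Hom_H(V,X)$ for modules $X$ of
codimension one. If $X$ has a nonzero annihilator, this is a computation of ranks.
Faithful modules are handled by the following lemma.

\begin{lemma}\label{lem:density}
Let $Z$ and $X$ be critical $B$-modules of GK dimension $d-1$. If $Z$ is faithful,
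then $\Hom_B(Z,X)$ is negligible.
\end{lemma}

\begin{proof}
We choose homogeneous elements $c_1,c_2,\dotsc$ of $Z$ inductively. Let $K_r$ be the
intersection of the annihilators of $c_1,\dotsc,c_r$, with $K_0=B$. The module $B/K_r$
embeds in a finite sum of shifts of $Z$, so $K_r\neq0$. As $Z$ is faithful, there is a
homogeneous element $c_{r+1}$ with $K_rc_{r+1}\neq0$. Up to shift, $K_r/K_{r+1}$ is
isomorphic to the nonzero submodule $K_rc_{r+1}$ of $Z$. Hence
$e_{d-1}(B/K_r)=r\,e_{d-1}(Z)$ for all $r$.

It follows that the map $B\to\bigoplus_{i=1}^rZ(\deg c_i)$ which sends $1$ to
$(c_1,\dotsc,c_r)$ has a cokernel of GK dimension at most $d-2$. This cokernel has no
nonzero map to $X$. So $\bigoplus_i\Hom_B(Z(\deg c_i),X)$ embeds in $\Hom_B(B,X)=X$,
and
\[
  r\cdot\limsup_{z\to1^-}(1-z)^{d-1}h_{\Hom_B(Z,X)}(z)\leq e_{d-1}(X).
\]
Now let $r$ tend to infinity.
\end{proof}

\begin{proposition}\label{prop:criterion}
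Suppose that $B$ is prime, and that
\begin{equation}\label{eq:rank}
  \rk_{B/P}\bigl((S\otimes V)/P(S\otimes V)\bigr)=\frac{\dim V}{n}
\end{equation}
for every $V$ and every graded prime ideal $P$ of $B$ with $\GKdim B/P=d-1$.
Then the action is small.
\end{proposition}

\begin{proof}
\emph{Step 1: every critical module $X$ of GK dimension $d-1$ is balanced.}
Let $P$ be the annihilator of $X$, and put $C=B/P$. Either $P=0$ or $\GKdim C=d-1$.
Fix $V$ and let $M=(S\otimes V)/P(S\otimes V)$. In both cases $\rk_CM=\dim V/n$, and
$\Hom_H(V,X)\cong\Hom_C(M,X)$ by \eqref{eq:shapiro}. Choose an exact sequence
\[
  0\to F\to\bigoplus_{i=1}^sM(a_i)\to Y\to0
\]
as in Lemma~\ref{lem:hull}.

We claim that $\Hom_C(Y,X)$ is negligible. If $P\neq0$, then $\GKdim Y\leq d-2$, so
this space is zero. If $P=0$, then $\GKdim Y\leq d-1$, and it suffices to treat a
critical factor $Z$ of $Y$. Every nonzero graded submodule of $X$ is faithful of GK
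dimension $d-1$. So either $\Hom_B(Z,X)=0$, or $Z$ is faithful of GK dimension $d-1$
and Lemma~\ref{lem:density} applies. This proves the claim.

Apply $\Hom_C(-,X)$ to the sequence. Since $F$ has rank $s\dim V/n$, we obtain
\[
  s\cdot\limsup_{z\to1^-}(1-z)^{d-1}h_{\Hom_H(V,X)}(z)
  \leq\frac{s\dim V}{n}\,e_{d-1}(X).
\]
This holds for every $V$, so $X$ is balanced by Lemma~\ref{lem:balanced}(2).

\emph{Step 2: $S$ is balanced.}
By Step~1 and Lemma~\ref{lem:balanced}(3), every finitely generated graded $B$-module
of GK dimension at most $d-1$ is balanced. Apply Lemma~\ref{lem:hull} with $C=B$ and
$M=S$. The two outer terms of the resulting sequence are balanced, hence so is
$\bigoplus_iS(a_i)$. Since
\[
  \Delta_V\Bigl(\bigoplus_iS(a_i)\Bigr)=\Bigl(\sum_iz^{-a_i}\Bigr)\Delta_V(S),
\]
the module $S$ is balanced.
\end{proof}

\subsection{The main theorems}

We use the following result on localization \cite{Cha,HW}. Let $B$ be a prime
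noetherian maximal order and $P$ a nonzero reflexive prime ideal. Then the elements
which are regular modulo $P$ form an Ore set of regular elements. The localization
$B_P$ is a hereditary noetherian ring with Jacobson radical $PB_P$, and
$B_P/PB_P=Q(B/P)$.

\begin{theorem}\label{thm:main}
Under Hypothesis~\ref{hyp}, the action is small if and only if $B$ is a prime maximal
order. In this case the Auslander map is bijective.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:auslander} and~\ref{prop:maximal}, it remains to prove that
the action is small if $B$ is a prime maximal order. We verify \eqref{eq:rank}.

Let $P$ be a graded prime ideal with $\GKdim B/P=d-1$. Put
\[
  P^*=\{q\in Q\mid qP\subseteq B\},\qquad P^{**}=\{q\in Q\mid P^*q\subseteq B\}.
\]
By \eqref{eq:CM}, $\Ext^1_B(B/P,B)\neq0$, so $P^*\neq B$. Since $B$ is a maximal
order, the inclusion $(PP^*)P\subseteq P$ gives $PP^*\subseteq B$, and $P^*\neq B$
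gives $PP^*\not\subseteq P$. Now $P^{**}$ is an ideal of $B$ containing $P$, and
$(PP^*)P^{**}\subseteq P$. Hence $P^{**}=P$, that is, $P$ is reflexive.

The module $M=S\otimes V$ is free over $S$, so it is torsion-free over $B$. Therefore
$M_P=B_P\otimes_BM$ is projective over $B_P$. Finitely generated projective
$B_P$-modules are determined by their reductions modulo the radical, and the residue
ring is simple artinian. So $M_P^{\oplus s}\cong B_P^{\oplus r}$ for some $s\geq1$ and
$r\geq0$. Tensoring with $Q(B/P)$ and with $Q$ gives
\[
  \rk_{B/P}(M/PM)=\frac rs=\rk_BM=\frac{\dim V}{n}.
\]
Proposition~\ref{prop:criterion} now applies.
\end{proof}

For the last theorem we need two results on module algebras over a finite-dimensional
Hopf algebra.
\begin{enumerate}
\item[(a)] A noetherian $H$-prime $H$-module algebra has an artinian classical
quotient ring. The action extends to this ring and makes it $H$-simple \cite{SVO}.
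\item[(b)] Let $A$ be an artinian $H$-simple $H$-module algebra having a division ring
as a factor ring. Then every finitely generated $A\#H$-module is free over $A$
\cite[Thm.~7.6]{Skr}.
\end{enumerate}

\begin{theorem}\label{thm:converse}
Assume Hypothesis~\ref{hyp}, and suppose that $S/\fq$ is a domain for every graded
prime ideal $\fq$ of $S$ with $\GKdim S/\fq=d-1$. Then the following are equivalent.
\begin{enumerate}
\item The Auslander map is bijective.
\item The action is small.
\item $S\#H$ is a prime maximal order.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:main}, only (1)$\Rightarrow$(2) needs proof. Assume (1),
so that $\GKdim B/T\leq d-2$. Let $\fp$ be either $0$, or $P\cap S$ for a graded prime
ideal $P$ of $B$ with $\GKdim B/P=d-1$. Put $\bar S=S/\fp$ and
$\bar B=\bar S\#H=B/\fp B$. We claim that $\bar B$ is prime.

The algebra $\bar S$ is $H$-prime. Its GK dimension is $d$ in the first case. In the
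second case it is $d-1$, because $B/P$ contains $\bar S$ and is finite over it. By
(a), $\bar S$ has an artinian $H$-simple quotient ring $A$. Choose a minimal prime
$\fq$ over $\fp$ with $\GKdim S/\fq=\GKdim\bar S$. It is graded, so $S/\fq$ is a
domain, and $Q(S/\fq)$ is a factor ring of $A$. By (b), every finitely generated
$A\#H$-module is free over $A$. Comparing lengths shows that $A$ is a simple
$A\#H$-module.

Let $\bar T$ be the image of $T$ in $\bar B$. The module
\[
  (A\#H)/A\bar T=A\otimes_{\bar S}(\bar B/\bar T)
\]
is free over $A$. If it were nonzero, then $\bar B/\bar T$ would contain a copy of
$\bar S$, which is impossible because $\GKdim B/T\leq d-2$. Hence $A\#H=A\bar T$ is a
sum of homomorphic images of the simple module $(A\#H)t\cong A$. So $A\#H$ is simple
artinian. Since $\bar B$ is an order in $A\#H$, the claim follows.

Taking $\fp=0$ shows that $B$ is prime. For $\fp=P\cap S$, the ring $B/P$ is a factor
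of the prime ring $\bar B$ and has the same GK dimension. Thus $P=\fp B$. Therefore
$(S\otimes V)/P(S\otimes V)=\bar S\otimes V$, and Lemma~\ref{lem:hull} gives
\[
  \rk_{\bar B}(\bar S\otimes V)
  =\frac{e_{d-1}(\bar S\otimes V)}{e_{d-1}(\bar B)}=\frac{\dim V}{n}.
\]
The action is small by Proposition~\ref{prop:criterion}.
\end{proof}

\section{Applications to groups and Taft algebras}\label{sec:appl}

In this section $k$ is algebraically closed.

Let $G$ be a finite group acting on $S$. Call $g\in G$ \emph{regular} if its order is
invertible in $k$. For such $g$ put
\[
  \beta_S(g,z)=\sum_j\beta_{S_j}(g)z^j,
\]
where $\beta_{S_j}$ is the Brauer character of $S_j$, or its ordinary character in
characteristic zero. We call a regular element $g\neq1$ a \emph{reflection} if
$\beta_S(g,z)$ is not negligible. In characteristic zero the series is rational, and
the condition says that it has a pole of order at least $d-1$ at $z=1$; compare the
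quasi-reflections of \cite{KKZ}.

Write $S=S^{\mathrm{pr}}\oplus S^{\mathrm{st}}$ as a graded $kG$-module, where
$S^{\mathrm{pr}}$ is projective and $S^{\mathrm{st}}$ has no nonzero projective
summand.

\begin{corollary}\label{cor:group}
Under Hypothesis~\ref{hyp}, the ring $S\#G$ is a prime maximal order if and only if
$G$ contains no reflection and $S^{\mathrm{st}}$ is negligible. In this case
$S\#G\cong\End_{S^G}(S)$.
\end{corollary}

\begin{proof}
We show that the two conditions are equivalent to smallness. For a simple $kG$-module
$L$, let $P_L$ be its projective cover, which is also its injective hull. Let
$m_L(z)$ be the generating series of the multiplicities of $P_L$ in the $S_j$, and put
\[
  \delta_L=m_L-\frac{\dim L}{|G|}\,h_S .
\]

If the action is small, then
$\Hom_G(L,\Omega^{-1}S^{\mathrm{st}})\cong\Ext^1_G(L,S)$ is negligible for every
simple $L$. So the socle of $\Omega^{-1}S^{\mathrm{st}}$ is negligible. Hence
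$\Omega^{-1}S^{\mathrm{st}}$ and $S^{\mathrm{st}}$ are negligible.

We may therefore assume that $S^{\mathrm{st}}$ is negligible. Recall that
$kG\cong\bigoplus_LP_L^{\oplus\dim L}$. Modulo negligible functions,
\[
  \Delta_V(S)\equiv\sum_L\delta_L\dim\Hom_G(V,P_L).
\]
Taking $V$ simple, we see that the action is small if and only if every $\delta_L$ is
negligible. Similarly, $\sum_L\delta_L\,\beta_{P_L}(g)$ is congruent to $0$ for $g=1$,
and to $\beta_S(g,z)$ for regular $g\neq1$. The characters $\beta_{P_L}$ are linearly
independent. So all $\delta_L$ are negligible if and only if $G$ contains no
reflection.
\end{proof}

\begin{example}\label{ex:monomial}
Let $k$ have characteristic $p>0$. Let $S$ be a skew polynomial algebra in $d\geq2$
variables, and let $G$ be a finite group of monomial automorphisms of $S$. As a
$kG$-module, $S$ is a sum of modules induced from characters of the stabilizers of the
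lines spanned by monomials. Such a summand is projective if the stabilizer has order
prime to $p$, and has no projective summand otherwise.

An element of order $p$ is not diagonal, so it induces a nontrivial permutation of the
variables. If this permutation has $c$ cycles, the monomials whose lines it preserves
have a generating series with a pole of order $c$ at $z=1$. We have $c\leq d-2$ unless
the permutation is a transposition, which forces $p=2$.

Thus, for odd $p$, the action is small if and only if $G$ contains no reflection, even
when $p$ divides $|G|$. For $p=2$ one must require in addition that no involution in
$G$ induces a transposition.

For instance, let $p$ be odd and let $G$ permute the variables of the $(-1)$-skew
polynomial algebra. A transposition has trace series $(1+z^2)^{-1}(1-z)^{2-d}$, and
all other nontrivial elements have at most $d-2$ cycles. So the action is small. This
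recovers \cite[Exam.~5.6]{CLW}, and shows moreover that $S\#G$ is a maximal order.
\end{example}

We end with a family of non-semisimple actions in characteristic zero.

\begin{example}\label{ex:taft}
Let $k$ have characteristic zero, and let $q$ be a primitive $\ell$-th root of unity
with $\ell\geq3$ odd. Let $S=\mathcal O_q(M_{2\times r})$ be the algebra of quantum
$2\times r$ matrices. It is Auslander regular and Cohen--Macaulay of dimension $d=2r$
\cite{LS}. The small quantum group $u_q(\mathfrak{sl}_2)$ acts on the row index. Let
$H$ be its Borel subalgebra generated by $K$ and $E$, a Taft algebra of dimension
$\ell^2$. Then the Auslander map is bijective if and only if $r\geq2$, and in this case
$S\#H$ is a prime maximal order.
\end{example}

\begin{proof}
Each column generates a quantum plane $A=k_q[x,y]$, and multiplication gives an
isomorphism $A^{\otimes r}\cong S$ of graded $H$-modules. On $A$ we have
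\[
  K\rightharpoonup x^ay^b=q^{a-b}x^ay^b,\qquad
  E\rightharpoonup x^ay^b\in k^\times\,[b]_q\,x^{a+1}y^{b-1},
\]
and $[b]_q=0$ if and only if $\ell$ divides $b$.

If $r=1$, then $S^H=k[x^\ell,y^\ell]$. The algebra $S$ is free over $S^H$ with basis
elements in different degrees. So $\End_{S^H}(S)$ has elements of negative degree, and
$\psi$ is not surjective.

In general, each monomial $x^ay^b$ with $b\equiv-1\pmod\ell$ generates an
indecomposable projective module $P_a$ of dimension $\ell$. Its isomorphism class
depends only on $a$ modulo $\ell$, and $H\cong P_0\oplus\dotsb\oplus P_{\ell-1}$.
These modules form a direct sum in $A$, with a complement of dimension less than
$\ell$ in each degree. For $0\leq a<\ell$, the multiplicities of $P_a$ have generating
series $z^af(z)$, where $f(z)=z^{\ell-1}(1-z^\ell)^{-2}$.

Consider the Green ring of $H$ with real coefficients, which is finite-dimensional.
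Give it the norm $\|\sum c_U[U]\|=\sum|c_U|\dim U$, where $U$ runs over the
indecomposable modules. This norm is submultiplicative, and the preceding paragraph
shows that
\[
  \sum_j[A_j]z^j=f(z)[H]+\rho(z),\qquad \|\rho(z)\|=O\bigl((1-z)^{-1}\bigr).
\]
The tensor product of $H$ with any module, on either side, is free. Therefore
\[
  \sum_j[S_j]z^j=f_r(z)[H]+\rho(z)^r
\]
for some real function $f_r$. The term $f_r(z)[H]$ contributes nothing to
$\Delta_V(S)$, and so
\[
  |\Delta_V(S)|\leq2\dim V\cdot\|\rho(z)\|^r=O\bigl((1-z)^{-r}\bigr).
\]
If $r\geq2$, then $r<d-1$ and the action is small. The assertions follow from
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{GKMW19}

\bibitem[ATV91]{ATV}
M.~Artin, J.~Tate and M.~Van den Bergh,
\emph{Modules over regular algebras of dimension $3$},
Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[Aus62]{Aus}
M.~Auslander,
\emph{On the purity of the branch locus},
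Amer. J. Math. \textbf{84} (1962), 116--125.

\bibitem[BHZ18]{BHZ18}
Y.-H.~Bao, J.-W.~He and J.~J.~Zhang,
\emph{Noncommutative Auslander theorem},
Trans. Amer. Math. Soc. \textbf{370} (2018), 8613--8638.

\bibitem[BHZ19]{BHZ19}
Y.-H.~Bao, J.-W.~He and J.~J.~Zhang,
\emph{Pertinency of Hopf actions and quotient categories of Cohen--Macaulay algebras},
J. Noncommut. Geom. \textbf{13} (2019), 667--710.

\bibitem[BC95]{BC}
D.~J.~Benson and W.~W.~Crawley-Boevey,
\emph{A ramification formula for Poincar\'e series, and a hyperplane formula for
modular invariants},
Bull. London Math. Soc. \textbf{27} (1995), 435--440.

\bibitem[Buc03]{Buc}
R.-O.~Buchweitz,
\emph{Morita contexts, idempotents, and Hochschild cohomology---with applications to
invariant rings},
Contemp. Math. \textbf{331} (2003), 25--53.

\bibitem[Cha81]{Cha}
M.~Chamarie,
\emph{Anneaux de Krull non commutatifs},
J. Algebra \textbf{72} (1981), 210--222.

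\bibitem[CKWZ18]{CKWZ}
K.~Chan, E.~Kirkman, C.~Walton and J.~J.~Zhang,
\emph{McKay correspondence for semisimple Hopf actions on regular graded algebras, I},
J. Algebra \textbf{508} (2018), 512--538.

\bibitem[CLW26]{CLW}
X.~Chen, H.~Li and Q.~Wu,
\emph{Quotient Morita theory with applications},
arXiv:2609.39160.

\bibitem[Cra19]{Cra}
S.~Crawford,
\emph{Actions of small groups on two-dimensional Artin--Schelter regular algebras},
preprint (2019).

\bibitem[Dix96]{Dix}
J.~Dixmier,
\emph{Enveloping Algebras},
Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

\bibitem[FMS97]{FMS}
D.~Fischman, S.~Montgomery and H.-J.~Schneider,
\emph{Frobenius extensions of subalgebras of Hopf algebras},
Trans. Amer. Math. Soc. \textbf{349} (1997), 4857--4895.

\bibitem[GKMW19]{GKMW}
J.~Gaddis, E.~Kirkman, W.~F.~Moore and R.~Won,
\emph{Auslander's theorem for permutation actions on noncommutative algebras},
Proc. Amer. Math. Soc. \textbf{147} (2019), 1881--1896.

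\bibitem[GL94]{GL}
K.~R.~Goodearl and E.~S.~Letzter,
\emph{Prime factor algebras of the coordinate ring of quantum matrices},
Proc. Amer. Math. Soc. \textbf{121} (1994), 1017--1025.

\bibitem[GS00]{GS}
K.~R.~Goodearl and J.~T.~Stafford,
\emph{The graded version of Goldie's theorem},
Contemp. Math. \textbf{259} (2000), 237--240.

\bibitem[HW84]{HW}
C.~R.~Hajarnavis and S.~Williams,
\emph{Maximal orders in Artinian rings},
J. Algebra \textbf{90} (1984), 375--384.

\bibitem[KKZ08]{KKZ}
E.~Kirkman, J.~Kuzmanovich and J.~J.~Zhang,
\emph{Rigidity of graded regular algebras},
Trans. Amer. Math. Soc. \textbf{360} (2008), 6331--6369.

\bibitem[Lev92]{Lev}
T.~Levasseur,
\emph{Some properties of non-commutative regular graded rings},
Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem[LS93]{LS}
T.~Levasseur and J.~T.~Stafford,
\emph{The quantum coordinate ring of the special linear group},
J. Pure Appl. Algebra \textbf{86} (1993), 181--186.

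\bibitem[LZ26]{LZ}
H.~Li and R.~Zhu,
\emph{Pertinency, prime smash products, and Auslander isomorphisms for graded
algebras},
arXiv:2612.03241.

\bibitem[Mar95]{Mar}
R.~Martin,
\emph{Skew group rings and maximal orders},
Glasgow Math. J. \textbf{37} (1995), 249--263.

\bibitem[Skr07]{Skr}
S.~Skryabin,
\emph{Projectivity and freeness over comodule algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.

\bibitem[SVO06]{SVO}
S.~Skryabin and F.~Van Oystaeyen,
\emph{The Goldie theorem for $H$-module algebras},
J. Algebra \textbf{305} (2006), 292--320.

\bibitem[Sta94]{Sta}
J.~T.~Stafford,
\emph{Auslander-regular algebras and maximal orders},
J. London Math. Soc. (2) \textbf{50} (1994), 276--292.

\bibitem[SZ97]{SZ}
D.~R.~Stephenson and J.~J.~Zhang,
\emph{Growth of graded Noetherian rings},
Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem[Zhu23]{Zhu}
R.~Zhu,
\emph{Auslander theorem for PI Artin--Schelter regular algebras},
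Proc. Amer. Math. Soc. \textbf{151} (2023), 3705--3719.

\end{thebibliography}

\end{document}
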